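\documentclass[oneside,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\go}{\mathfrak{o}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\ua}{\underline{a}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cay}{Cay}

\begin{document}

\title[Quasi-redirecting boundaries via escaping paths]{Quasi-redirecting boundaries of 3-manifold groups via escaping paths}
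\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67}
\keywords{quasi-redirecting, 3-manifold groups, admissible groups, relative hyperbolicity}

\begin{abstract}
Nguyen and Qing proved that the fundamental group of an irreducible non-geometric 3-manifold has a well-defined quasi-redirecting boundary. They described its partial order for graph manifolds, and mapped it onto the Bowditch boundary for mixed manifolds. We give a short proof of this theorem. The main point is that one ray can be redirected to another as soon as the two are joined, arbitrarily far out, by paths along which the elapsed time is at most a fixed multiple of the distance to the base point. The proof also covers relatively hyperbolic groups whose peripheral subgroups have such boundaries, and all Croke--Kleiner admissible groups, with no $\mathrm{CAT}(0)$ or omnipotence hypothesis.
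\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Gromov boundary of a hyperbolic group is a quasi-isometry invariant, whereas the visual boundary of a $\mathrm{CAT}(0)$ space is not \cite{CK00}. Qing and Rafi \cite{QR24} proposed an invariant substitute that requires no curvature hypothesis. For quasi-geodesic rays $\alpha$ and $\beta$, they write $\alpha\preceq\beta$ if there are uniform quasi-geodesic rays that follow $\alpha$ for as long as we like and then merge with $\beta$. This preorder defines a poset $P(G)$. Under three conditions, the \emph{QR-Assumptions}, the poset carries a natural topology and is called the \emph{quasi-redirecting (QR) boundary} $\partial G$. Qing and Rafi asked whether every finitely generated group meets these conditions. Nguyen and Qing \cite{NQ25} verified them for non-geometric 3-manifold groups, and the purpose of this paper is to simplify their proof.

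\subsection{3-manifold groups}
Let $M$ be a compact, connected, irreducible, non-geometric 3-manifold. Its torus decomposition cuts it into Seifert fibered and hyperbolic pieces. It is \emph{mixed} if a hyperbolic piece occurs, and a \emph{graph manifold} if not. The following is \cite[Theorem~A]{NQ25}.

\begin{introthm}\label{thm:A}
The group $G=\pi_1(M)$ satisfies the QR-Assumptions, so $\partial G$ is defined.
\begin{enumerate}
\item If $M$ is mixed, there is a continuous surjection from $\partial G$ to the Bowditch boundary of $G$.
\item If $M$ is a graph manifold, then $P(G)$ has a largest element. All other elements are minimal, and hence pairwise incomparable. The action of $G$ on $\partial G$ is not minimal.
\end{enumerate}
\end{introthm}

The peripheral structure in (1) is recalled in Section~\ref{sec:3mfd}. As in \cite{NQ25}, the theorem is deduced from two more general ones.

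\subsection{Croke--Kleiner admissible groups}
The admissible groups of \cite{CK02} are modeled on graph manifold groups; see Definition~\ref{def:admissible}.

\begin{introthm}\label{thm:B}
Let $G$ be a finitely generated group quasi-isometric to an admissible group. Then $G$ satisfies the QR-Assumptions. The poset $P(G)$ has a largest element, and all its other elements are minimal. The space $\partial G$ is not Hausdorff, and the action of $G$ on it is not minimal.
\end{introthm}

In \cite[Theorem~B]{NQ25} the vertex groups are assumed to be $\mathrm{CAT}(0)$ with omnipotent central quotients. We need neither hypothesis.

\subsection{Relatively hyperbolic groups}
The second ingredient is \cite[Theorem~D]{NQ25}.

\begin{introthm}\label{thm:C}
Let $G$ be a finitely generated group, hyperbolic relative to a finite collection $\mathbb P$ of infinite finitely generated subgroups. If each $P\in\mathbb P$ satisfies the QR-Assumptions, then so does $G$, and there is a continuous surjection from $\partial G$ to the Bowditch boundary $\partial_BG$ of $(G,\mathbb P)$.
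\end{introthm}

\subsection{The method and earlier work}
Most of the work in \cite{NQ25} goes into showing that explicit paths are quasi-geodesics. The group is replaced by a flip model, the model is approximated by templates, and three families of spirals are constructed in the templates and estimated separately. We know of no independent proof of Theorem~\ref{thm:A}; its extension to all finitely generated 3-manifold groups in \cite{Ngu25} uses it as an input.

We show that these estimates can be omitted. It is enough to control the distance from a path to the \emph{base point}, because an optimal choice of shortcuts then turns the path into a redirecting quasi-geodesic (Proposition~\ref{prop:criterion}). A spiral becomes a sequence of points with geometrically growing norms, any two consecutive ones lying in a common block. The rest of the description of $P(G)$ comes from a single inequality between wall-crossing times (Lemma~\ref{lem:recursion}).

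Several ideas are borrowed. The use of spirals, the threshold of sub-exponential growth, and the division into two cases for relatively hyperbolic groups come from \cite{QR24,NQ25}. Lemma~\ref{lem:recursion} is a variant of a growth estimate in \cite[Section~5]{NQ25}. Producing quasi-geodesics by shortcuts is a familiar device \cite{ACGH17,Tra19}, which Nguyen \cite{Ngu25} applied inside a single annulus to redirect rays in groups of linear divergence. Our condition on paths is the cone condition from the theory of John domains \cite{MS79}, with the base point in the role of the boundary.

No result of \cite{NQ25} is used. From \cite{QR24} we take only the foundations recalled in Section~\ref{sec:prelim}. The other inputs are standard facts about horoballs, undistorted subgroups, central extensions and 3-manifolds, and they are stated where they are needed.

\subsection*{Overview}
Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:escaping} the criterion for redirecting. Theorems~\ref{thm:C}, \ref{thm:B} and \ref{thm:A} are proved in Sections~\ref{sec:RH}, \ref{sec:admissible} and \ref{sec:3mfd}, in that order.

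\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $X$ be a proper geodesic space with base point $\go$. We write $N_D$ for closed $D$-neighborhoods. To absorb additive constants, we put
\[
\norm{x}=1+d(\go,x).
\]
For $\qq=(q,Q)\in[1,\infty)\times[0,\infty)$, a \emph{$\qq$--quasi-geodesic} is a path $\alpha$ satisfying
\[
|s-t|/q-Q\le d(\alpha(s),\alpha(t))\le q|s-t|.
\]
It is a \emph{$\qq$--ray}, or just a \emph{ray}, if its domain is $[0,\infty)$ and $\alpha(0)=\go$.

\subsection{Quasi-redirecting boundary}
Everything in this subsection is from \cite{QR24}.

\begin{defn}
A path $\gamma$ \emph{eventually coincides} with a ray $\beta$ if $\gamma(t)=\beta(t+c)$ for some $c\in\R$ and all large $t$. A ray $\alpha$ can be \emph{$\qq$--redirected to $\beta$ at radius $r$} if some $\qq$--ray agrees with $\alpha$ until $\alpha$ first reaches distance $r$ from $\go$, and eventually coincides with $\beta$. We write $\alpha\preceq\beta$ if one $\qq$ works for every $r$.
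\end{defn}

The relation $\preceq$ is a preorder, and $P(X)$ is the associated poset of equivalence classes. The three \emph{QR-Assumptions} ask for a pair $\qq_0$ with the following properties.
\begin{enumerate}
\item[(0)] Every point of $X$ lies on a $\qq_0$--ray.
\item[(1)] Every $\bfa\in P(X)$ contains a $\qq_0$--ray $\ua$, its \emph{central element}.
\item[(2)] For every $\bfa\in P(X)$ there is a function $f_\bfa$ such that each $\qq$--ray $\beta$ with $[\beta]\preceq\bfa$ can be $f_\bfa(\qq)$--redirected to $\ua$ at every radius.
\end{enumerate}
When they hold, $\partial X$ is the set $P(X)$ with the topology in which the sets
\[
\calU(\bfa,r)=\{\bfb \mid \text{for all $\qq$, each $\qq$--ray in $\bfb$ can be $F_\bfa(\qq)$--redirected to $\ua$ at radius $r$}\}
\]
form a neighborhood basis at $\bfa$. Here $F_\bfa\ge f_\bfa$ is an explicit function whose form will not matter.

Quasi-isometries induce isomorphisms of posets, and these are homeomorphisms when the boundaries are defined. For a finitely generated group $G$ we take $X$ to be a Cayley graph. QR-Assumption~0 holds whenever $G$ is infinite \cite[Lemma~2.5]{QR24}. Since $\qq_0$ may be enlarged, only QR-Assumptions~1 and~2 need to be checked.

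\section{Escaping paths}\label{sec:escaping}

\subsection{A criterion for redirecting}

\begin{defn}
Let $C\ge1$. A path $\sigma$ in $X$, defined on $[0,L]$ or $[0,\infty)$, is \emph{$C$--escaping} if it is $C$--Lipschitz and $t\le C\norm{\sigma(t)}$ for all $t$. For subsets or rays $A$ and $B$, we write $A\to_C B$ if there are $C$--escaping paths from $A$ to $B$ whose initial points have arbitrarily large norm.
\end{defn}

A $C$--escaping path that starts far from $\go$ stays far from $\go$, since
\begin{equation}\label{eq:far}
\norm{\sigma(0)}\le\norm{\sigma(t)}+Ct\le(1+C^2)\norm{\sigma(t)}.
\end{equation}

\begin{lem}\label{lem:basic}\hfill
\begin{enumerate}
\item A subpath of a $(q,Q)$--ray, shifted to start at time $0$, is $q(1+Q)$--escaping. A geodesic of length at most $\norm{x}/2$ starting at $x$ is $1$--escaping.
\item Let $\nu>1$. A concatenation of $C$--escaping paths whose successive junction points $x_i$ satisfy $\norm{x_{i+1}}\ge\nu\norm{x_i}$ is $C'$--escaping, where $C'=C'(C,\nu)$. In particular this applies to any concatenation of two $C$--escaping paths.
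\item Let $Z$ be a metric space, and let $\phi\colon Z\to X$ satisfy $d(\phi z,\phi z')\le Kd(z,z')+K$. If $\sigma\colon[0,L]\to Z$ is $C$--Lipschitz and $t\le C\norm{\phi\sigma(t)}$ for all $t$, then there is a $C'$--escaping path from $\phi\sigma(0)$ to $\phi\sigma(L)$, where $C'=C'(C,K)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the definitions. In (2), the piece ending at $x_j$ lasts at most $C\norm{x_j}$, so $x_i$ is reached by time $\frac{C\nu}{\nu-1}\norm{x_i}$. Applying \eqref{eq:far} to the next piece, we see that $C'=\frac{C\nu}{\nu-1}(1+C^2)+C$ works.

For (3), extend $\sigma$ to be constant on $[L,\lceil L\rceil]$, and join the images of consecutive integer times by geodesics. The resulting path $\sigma'$ is $D$--Lipschitz, where $D=K(C+1)$. For $t\in[i,i+1]$ we have $t\le1+C\norm{\sigma'(i)}\le(1+C+CD)\norm{\sigma'(t)}$.
\end{proof}

\begin{rem}\label{rem:coarse}
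By (1), if an unbounded set lies in a bounded neighborhood of both $A$ and $B$, then $A\to_1B$. By (1), (2) and \eqref{eq:far}, if $A\to_CB$ and $A',B'$ are at finite Hausdorff distance from $A,B$, then $A'\to_{C'}B'$, where $C'$ depends only on $C$.
\end{rem}

\begin{prop}[Redirecting criterion]\label{prop:criterion}
Let $\alpha$ and $\beta$ be rays.
\begin{enumerate}
\item If $\alpha$ can be $(q,Q)$--redirected to $\beta$ at every radius, then $\alpha\to_{q(1+Q)}\beta$.
\item If $\alpha$ and $\beta$ are $\qq$--rays and $\alpha\to_C\beta$, then $\alpha$ can be $\qq'$--redirected to $\beta$ at every radius, where $\qq'$ depends only on $\qq$ and $C$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), take subpaths of the redirecting rays.

For (2), let $\gamma$ follow $\alpha$ until time $S$, then a $C$--escaping path until time $S'$, and then a tail of $\beta$. We may take $S$ arbitrarily large. By Lemma~\ref{lem:basic}, $\gamma$ is $K$--escaping for some $K=K(\qq,C)\ge q(1+Q)$. For integers $0\le s<t$, put
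\[
\tau(s,t)=2K\bigl(1+d(\gamma(s),\gamma(t))\bigr),
\]
and call $[s,t]$ a \emph{shortcut} if $\tau(s,t)<t-s$. Since $\alpha$ and $\beta$ are $\qq$--rays, no shortcut lies in $[0,S]$ or in $[S',\infty)$. A shortcut also satisfies
\[
t\le K\norm{\gamma(t)}\le K\bigl(1+Ks+d(\gamma(s),\gamma(t))\bigr)<K^2s+t/2,
\]
that is, $t<2K^2s$. Hence all shortcuts lie in $[S/(2K^2),\,2K^2S']$, and there are finitely many.

Choose a family of shortcuts with disjoint interiors that maximizes the total time saved, $\sum(t-s-\tau(s,t))$. For each chosen $[s,t]$, replace $\gamma|_{[s,t]}$ by a geodesic traversed at constant speed in time $\tau(s,t)$. The new path $\gamma'$ is $K$--Lipschitz, agrees with $\alpha$ on $[0,S/(2K^2)]$, and eventually coincides with $\beta$. It remains to show that it is a uniform quasi-geodesic.

Call an integer time of $\gamma$ a \emph{node} if it is not interior to a chosen shortcut, and use the same name for the corresponding time of $\gamma'$. Between nodes $s<t$ the path $\gamma'$ spends time at most $\tau(s,t)$. Otherwise $[s,t]$ would be a shortcut saving more than the chosen shortcuts inside it.

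Given times $u<v$ of $\gamma'$, let $u_0\le u$ and $v_0\ge v$ be the nearest nodes. Between consecutive nodes, $\gamma'$ either has speed at most $1/(2K)$ or has length at most $K$. Thus
\[
2K\,d(\gamma'(u_0),\gamma'(u))\le (u-u_0)+2K^2,
\]
and similarly at $v$. The triangle inequality now gives
\begin{align*}
v_0-u_0&\le 2K\bigl(1+d(\gamma'(u_0),\gamma'(v_0))\bigr)\\
&\le 2K\bigl(1+d(\gamma'(u),\gamma'(v))\bigr)+(u-u_0)+(v_0-v)+4K^2.
\end{align*}
So $v-u\le 2K\bigl(d(\gamma'(u),\gamma'(v))+2K+1\bigr)$, and $\gamma'$ is a $(2K,2K+1)$--ray.
\end{proof}

Thus $\alpha\preceq\beta$ if and only if $\alpha\to_C\beta$ for some $C$. QR-Assumption~2 says that $\beta\to_C\ua$ for every $\qq$--ray $\beta\preceq\ua$, with $C$ depending only on $\qq$ and $\bfa$. We use both reformulations from now on.

\subsection{Three consequences}
The first is \cite[Lemma~3.5]{QR24}.

\begin{lem}\label{lem:geodesic}
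For every ray $\alpha$ there is a geodesic ray $\gamma\preceq\alpha$.
\end{lem}

\begin{proof}
Let $\gamma$ be a subsequential limit of geodesics $[\go,\alpha(n)]$. Each point of $\gamma$ is within distance $1$ of one of them. Step onto that geodesic and follow it to $\alpha$. By Lemma~\ref{lem:basic} these paths are uniformly escaping.
\end{proof}

In the next lemma it is important that $\go$ may be far from $B$.

\begin{lem}[Products]\label{lem:product}
Let $B\subset X$, with the induced metric, be $(K,K)$--quasi-isometric to $H\times\R$, where $H$ is an unbounded geodesic space and the product has the $\ell^1$ metric. If $x,y\in B$ and $\norm{x}\le\lambda\norm{y}$, then there is a $C$--escaping path from $x$ to $y$, where $C=C(K,\lambda)$.
\end{lem}

\begin{proof}
Implied constants depend only on $K$ and $\lambda$. Let $\phi\colon H\times\R\to B$ be the quasi-isometry. After changing it a bounded amount at two points, we may write $x=\phi(a,h)$ and $y=\phi(a',h')$. Choose the origin of $\R$ and a point $b\in H$ so that $\norm{\phi(b,0)}\le2\norm{\phi(z)}$ for all $z$. By the triangle inequality, the function
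\[
N(p,t)=\norm{\phi(b,0)}+d(b,p)+|t|
\]
is within a bounded factor of $\norm{\phi(p,t)}$. In particular $\rho=N(a,h)+N(a',h')$ is $O(N(a',h'))$.

Choose $c\in H$ with $d(b,c)=\rho$, and $k,k'\in\{\pm\rho\}$ with $hk\ge0$ and $h'k'\ge0$. Consider the unit speed broken geodesic through
\[
(a,h),\quad(a,k),\quad(c,k),\quad(c,k'),\quad(a',k'),\quad(a',h').
\]
Its length is at most $8\rho$. On its first leg $N$ increases at unit speed, and on the other legs $N\ge N(a',h')$. So the elapsed time is $O(N)$ throughout, and Lemma~\ref{lem:basic}(3) applies.
\end{proof}

Taking $B=X$ and $\lambda=1$, we get $\alpha\to_C\beta$ for all rays, with one constant $C$. This recovers the following fact from \cite[Section~4]{QR24}.

\begin{cor}\label{cor:product}
If $X$ is quasi-isometric to $H\times\R$, where $H$ is unbounded and geodesic, then $P(X)$ is a point and QR-Assumptions~1 and~2 hold. \qed
\end{cor}

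The last lemma plays the role of the shadows in \cite[Section~3]{NQ25}.

\begin{lem}[Transfer]\label{lem:transfer}
Let $Z$ be a proper geodesic space satisfying QR-Assumptions~1 and~2 with constants $\qq_0$, and let $\phi\colon Z\to X$ be a $(K,K)$--quasi-isometric embedding. Let $\bfa\in P(X)$. Suppose that for every $\qq$ there is $D$ such that all $\qq$--rays $\beta$ with $[\beta]\preceq\bfa$ lie in $N_D(\phi Z)$. Then $\bfa$ contains a $\qq_1$--ray $\ua$ for which QR-Assumption~2 holds, where $\qq_1$ depends only on $\qq_0$ and $K$.

In particular, QR-Assumptions~1 and~2 together are invariant under quasi-isometry.
\end{lem}

\begin{proof}
The image of a ray $\eta$ under $\phi$ is at finite Hausdorff distance from a ray $\phi_*\eta$ whose constants depend only on $K$ and those of $\eta$. Indeed, join the points $\phi\eta(n)$ by geodesics, let $z$ be a point of this path nearest to $\go$, and replace the part before $z$ by $[\go,z]$. The result is a uniform quasi-geodesic, because $d(x,z)\le d(x,y)$ and $d(z,y)\le2d(x,y)$ whenever $x$ comes before $z$ and $y$ comes after it. Moreover $\norm{\cdot}$ is bounded by a multiple of $\norm{\phi(\cdot)}$. So by Lemma~\ref{lem:basic}(3), $\phi$ turns uniformly escaping paths into uniformly escaping paths.

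Choose $\psi\colon X\to Z$ with $d(x,\phi\psi x)\le d(x,\phi Z)+1$. On each $N_D(\phi Z)$ it is a quasi-isometric embedding, so the same remarks apply to it there.

Fix $\alpha\in\bfa$, let $\eta$ be the central element of $[\psi_*\alpha]$, and put $\ua=\phi_*\eta$. Let $\beta\preceq\alpha$ be a $\qq$--ray. The rays $\gamma$ redirecting $\beta$ to $\alpha$ have common constants and satisfy $\gamma\preceq\alpha$, so they lie in a single $N_D(\phi Z)$. Applying $\psi$ to their subpaths and using Remark~\ref{rem:coarse} gives $\psi_*\beta\preceq\psi_*\alpha$.

By hypothesis, the constants of $\psi_*\beta$ are bounded independently of the choice of $\qq$--ray $\beta$. QR-Assumption~2 in $Z$ therefore gives $\psi_*\beta\to_C\eta$, and applying $\phi$ gives $\beta\to_{C'}\ua$, with $C$ and $C'$ independent of that choice. In particular $\alpha\preceq\ua$. Applying $\phi$ to $\eta\preceq\psi_*\alpha$ gives $\ua\preceq\alpha$, so $\ua\in\bfa$.
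\end{proof}

\section{QR boundary of relatively hyperbolic groups}\label{sec:RH}

\subsection{The cusped space}
Let $(G,\mathbb P)$ be as in Theorem~\ref{thm:C}. Let $(X,d)$ be the Cayley graph for a finite generating set that contains generators of each $P\in\mathbb P$, and let $\go=1$. The \emph{cusped space} $(Y,d_Y)$ of \cite{GM08} is obtained from $X$ by attaching a horoball along each coset $gP$. This horoball is a graph with vertices $(x,n)$, where $x\in gP$ and the integer $n\ge0$ is the \emph{depth}. Vertical edges join $(x,n)$ to $(x,n+1)$. Horizontal edges join $(x,n)$ to $(y,n)$ when $x^{-1}y\neq 1$ has length at most $2^n$ in $P$.

The graph $Y$ is locally finite and hyperbolic. Its boundary $\partial Y$ is the limit set of $G$, and is the Bowditch boundary $\partial_BG$ \cite{GM08,Bow12}. On $X$ we have $d_Y\le d$, and $d$ is bounded by a function of $d_Y$. We use two further standard facts.
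\begin{enumerate}
\item[(F1)] A geodesic between two vertices of a horoball is within Hausdorff distance $4$ of a path between them that descends vertically, crosses at most three horizontal edges, and ascends vertically \cite[Lemma~3.10]{GM08}. Hence a point of depth $m$ on the geodesic is within $m+11$ of an endpoint.
\item[(F2)] For each $\qq$ there is $c$ such that, for $L\ge1$, every $\qq$--quasi-geodesic of $X$ with endpoints in $N_L(gP)$ lies in $N_{cL}(gP)$ \cite[Lemma~4.15]{DS05}. In particular each $P$ is undistorted.
\end{enumerate}
By (F1), for each $m$ there is $m'$ with the following property.
\begin{enumerate}
\item[($*$)] If a $Y$--geodesic with endpoints in $X$ passes within $d_Y$--distance $m$ of $h\in X$, then it meets $X$ within $d$--distance $m'$ of $h$.
\end{enumerate}

The next lemma is a form of the known stability of transition points \cite{Hru10,Sis12}. We include a proof, modeled on that of the Morse lemma in \cite[III.H.1.7]{BH99}.

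\begin{lem}\label{lem:stability}
For all $\qq$ and $m$ there is $R$ with the following property. If $\gamma$ is a $\qq$--quasi-geodesic segment in $X$, and a $Y$--geodesic joining its endpoints passes within $d_Y$--distance $m$ of $h\in X$, then $d(h,\gamma)\le R$.
\end{lem}

\begin{proof}
Let $I(s,t)$ be the set of points of $X$ lying on $Y$--geodesics from $\gamma(s)$ to $\gamma(t)$. By thin triangles and $(*)$, there is a constant $\Delta$ such that, in the metric $d$,
\[
I(s,t)\subset N_\Delta\bigl(I(s,u)\cup I(u,t)\bigr)\qquad\text{for all }s\le u\le t.
\]
Repeated halving shows that each point of $I(s,t)$ is within $\Delta\log_2(1+t-s)+c$ of $\gamma[s,t]$, where $c=c(\qq)$.

By compactness, we can choose $s\le t$ and $x\in I(s,t)$ maximizing $R_0=d(x,\gamma[s,t])$. By $(*)$ it suffices to bound $R_0$ in terms of $\qq$. Let $s'$ and $t'$ be the first and last times in $[s,t]$ at which $\gamma$ is within $2R_0$ of $x$. Then $x$ is within $2\Delta$ of $I(s,s')$, $I(t',t)$ or $I(s',t')$.

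In the first case $R_0\le2\Delta$. This is clear if $s'=s$, and otherwise maximality gives $2R_0\le d(x,\gamma[s,s'])\le2\Delta+R_0$. The second case is symmetric. In the third, $t'-s'\le q(4R_0+Q)$, so
\[
R_0\le2\Delta+\Delta\log_2\bigl(1+q(4R_0+Q)\bigr)+c.
\]
This also bounds $R_0$.
\end{proof}

\subsection{The map to the Bowditch boundary}
Fix a metric $\varrho$ on the compact space $Y\cup\partial Y$. By Lemma~\ref{lem:stability} with $h=\go$, if a $\qq$--quasi-geodesic of $X$ stays far from $\go$, then so does any $Y$--geodesic between its endpoints. These endpoints are therefore $\varrho$--close. Hence there are functions $\varepsilon_\qq$, tending to $0$ at infinity, such that every $\qq$--quasi-geodesic $\alpha$ with $\alpha(0)=\go$ satisfies
\begin{equation}\label{eq:tails}
\varrho(\alpha(s),\alpha(t))\le\varepsilon_\qq(s)\qquad\text{for }0\le s\le t.
\end{equation}
(This can also be deduced from the Floyd map \cite{Kar03,Ger12}.) So each ray $\alpha$ converges to a point $\xi(\alpha)\in\partial Y$. If a $\qq$--ray $\beta$ can be $\qq$--redirected to $\alpha$ at radius $r$, then \eqref{eq:tails}, applied to $\beta$ and to the redirecting ray, gives
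\begin{equation}\label{eq:close}
\varrho(\xi(\beta),\xi(\alpha))\le2\varepsilon_\qq(r/q).
\end{equation}
Thus $\beta\preceq\alpha$ implies $\xi(\beta)=\xi(\alpha)$, and $\xi$ is well defined on $P(X)$.

Every $p\in\partial Y$ is the limit of a geodesic ray of $X$. Indeed, take $x_n\in X$ converging to $p$, and let $\alpha$ be a subsequential limit of $X$--geodesics $[\go,x_n]$. Then \eqref{eq:tails} gives $\varrho(\alpha(s),p)\le\varepsilon_{(1,0)}(s)$ for all $s$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\bfa\in P(X)$ and $p=\xi(\bfa)$. Every ray $\beta$ with $[\beta]\preceq\bfa$ converges to $p$. Let $\beta$ be any $\qq$--ray converging to $p$, and let $h\in X$ lie on a $Y$--geodesic from $\beta(s)$ to $p$. By hyperbolicity, $h$ is uniformly close to a $Y$--geodesic from $\beta(s)$ to $\beta(t)$ when $t$ is large. So Lemma~\ref{lem:stability} gives
\begin{equation}\label{eq:visit}
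d\bigl(h,\beta[s,\infty)\bigr)\le R(\qq).
\end{equation}
Let $\ell$ be a $Y$--geodesic from $\go$ to $p$.

\emph{Case 1: $\ell\cap X$ is unbounded.} By \eqref{eq:visit} and Remark~\ref{rem:coarse}, any two rays $\beta,\beta'$ converging to $p$ satisfy $\beta\to_1\beta'$. Hence $\bfa$ contains a geodesic ray $\ua$, and QR-Assumption~2 holds for it.

\emph{Case 2: $\ell$ eventually stays in the horoball over a coset $gP$.} By (F1) its depth tends to infinity. Every $Y$--geodesic from a point of $X$ to $p$ is asymptotic to $\ell$, so it enters this horoball and meets $gP$. By \eqref{eq:visit}, a $\qq$--ray converging to $p$ visits $N_{R(\qq)}(gP)$ at arbitrarily late times. By (F2) it lies in $N_D(gP)$, where $D$ depends only on $\qq$ and $d(\go,gP)$. Now Lemma~\ref{lem:transfer} applies to the map $\Cay(P)\to X$, $x\mapsto gx$. The constants of the resulting ray $\ua$ do not depend on $g$, and $\mathbb P$ is finite.

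This proves the QR-Assumptions. We have seen that $\xi\colon\partial G\to\partial_BG$ is onto. If $\bfb\in\calU(\bfa,r)$, its central element is a $\qq_0$--ray that can be $F_\bfa(\qq_0)$--redirected to $\ua$ at radius $r$. So \eqref{eq:close} shows that $\xi$ is continuous at $\bfa$.
\end{proof}

\section{QR boundary of Croke--Kleiner admissible groups}\label{sec:admissible}

\subsection{Blocks and walls}
We state the definition of \cite{CK02} in terms of the Bass--Serre tree.

\begin{defn}\label{def:admissible}
A group $G$ is \emph{admissible} if it acts cocompactly and without inversions on a tree $T$ with at least one edge, so that the following hold.
\begin{enumerate}
\item Each edge stabilizer $G_e$ is isomorphic to $\Z^2$. Each vertex stabilizer $G_v$ has center $Z_v\cong\Z$, and $H_v=G_v/Z_v$ is a non-elementary hyperbolic group.
\item Distinct edges at a vertex have non-commensurable stabilizers.
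\item If $e=[v,w]$, then $Z_v\cap G_e$ and $Z_w\cap G_e$ generate a subgroup of finite index in $G_e$.
\end{enumerate}
\end{defn}

By (2), $Z_v$ fixes every edge at $v$. We need two known facts.
\begin{enumerate}
\item[(F3)] $G_v$ is undistorted in $G$.
\item[(F4)] $G_v$ is quasi-isometric to $H_v\times\Z$.
\end{enumerate}
For Theorem~\ref{thm:A} we need them only for graph manifolds whose pieces are products. There (F4) is trivial. Fact (F3) holds because the universal cover is bi-Lipschitz homeomorphic to a nonpositively curved one, by a map taking pieces to convex sets \cite[Theorem~1.1]{KL98}. For general admissible groups, (F3) is \cite[Theorem~3.10]{MN24}; as noted there, it also follows from \cite{HRSS,HHP23}. Fact (F4) holds for every central extension of a hyperbolic group by $\Z$ \cite{Ger92,NR97}.

Let $X$ be the tree of spaces for $G$, that is, the universal cover of a compact graph of spaces realizing the splitting \cite{SW79}. It has an equivariant projection $\pi\colon X\to T$, and we scale the length metric on $X$ so that $\pi$ is $1$--Lipschitz. The \emph{wall} $W_e$ is the preimage of the midpoint of $e$. The \emph{block} $B_v$ is the preimage of the closed $\frac12$--ball about $v$. These sets are connected and unbounded, and $G_e$ and $G_v$ act on them cocompactly. Choose $\go$ over a vertex $v_0$. Using (F3), fix a ray $\zeta$ contained in $B_{v_0}$.

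By (F3) and (F4), Lemma~\ref{lem:product} applies to all blocks with the same constant. The only other geometric input is the following.

\begin{lem}\label{lem:walls}
There is $K$ such that, if $W^-,W,W^+$ are the walls of three consecutive edges of a geodesic in $T$, then for all $L\ge1$
\[
\diam\bigl(W\cap N_L(W^-)\cap N_L(W^+)\bigr)\le KL.
\]
\end{lem}

\begin{proof}
There are finitely many orbits of edges, so we may fix the middle edge $e=[v,w]$. Up to bounded error, an orbit map identifies $W$ with $G_e$, and the walls of $B_v$ with cosets in $G_v$ of finitely many edge groups. The images of these cosets in $H_v$ are cosets of finitely many two-ended subgroups, so they are uniformly quasi-convex.

By Definition~\ref{def:admissible}(2), the $D$--neighborhoods of the images of two distinct walls have bounded intersection. The bound depends only on $D$, since up to translation only finitely many such pairs of neighborhoods meet. If two points of one image are within $L$ of another image, then thin quadrilaterals place all but $O(L)$ of the geodesic between them in such an intersection, for a fixed $D$. The two points are therefore $O(L)$ apart.

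Now suppose that $g,g'\in G_e$ are within $O(L)$ of both $W^-$ and $W^+$. By (F3) and the previous paragraph, the images of $g^{-1}g'$ in $H_v$ and in $H_w$ have length $O(L)$. By Definition~\ref{def:admissible}(3), $Z_w\times Z_v$ has finite index in $G_e$. Its two factors embed in $H_v$ and $H_w$ respectively, and cyclic subgroups of hyperbolic groups are undistorted. So $G_e\to H_v\times H_w$ is a quasi-isometric embedding, and $g^{-1}g'$ has length $O(L)$.
\end{proof}

\begin{defn}
An \emph{itinerary} is a geodesic ray $v_0,v_1,v_2,\dots$ in $T$. We write $W_k$ for the wall of $[v_{k-1},v_k]$, and $R_k=d(\go,W_k)$. A ray $\alpha$ \emph{follows} the itinerary if it meets every $W_k$. Its \emph{crossing time} $t_k$ is then the first time at which it meets $W_k$. We say that $\alpha$ is \emph{sub-exponential} along the itinerary if it follows it and $t_k=O(\nu^k)$ for every $\nu>1$.
\end{defn}

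Since $W_k$ separates $\go$ from $W_{k+1}$, we have $0<t_1<t_2<\cdots$. For a $(q,Q)$--ray we also have $k-\frac12\le R_k\le qt_k$.

\subsection{Spirals}

\begin{prop}\label{prop:spirals}\hfill
\begin{enumerate}
\item There is $C$ such that $\alpha\to_C\beta$ for every ray $\alpha$ and every ray $\beta$ that meets some block in an unbounded set. In particular $\alpha\to_C\zeta$.
\item If a ray $\alpha$ is not sub-exponential along any itinerary, then $\zeta\preceq\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\nu>1$, call a sequence $x_0,\dots,x_n$ a \emph{$\nu$--spiral} if each pair $x_i,x_{i+1}$ lies in a common block and satisfies $\norm{x_{i+1}}\ge\nu\norm{x_i}$. By Lemmas~\ref{lem:product} and~\ref{lem:basic}(2), there is then a $C(\nu)$--escaping path from $x_0$ to $x_n$.

(1) Let $x_0$ be any point of $\alpha$. Follow the geodesic of $T$ from a block containing $x_0$ to the block $B$ that $\beta$ meets in an unbounded set. Choose a point in each wall on the way, and finally a point of $\beta\cap B$, at least doubling the norm each time. This is a $2$--spiral.

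(2) By (1) we may assume that $\alpha$ eventually leaves every block for good. Then, for each vertex $v$, the path $\pi\alpha$ eventually stays in one component of $T-\{v\}$. Moving from $v_0$ toward these components never backtracks, and gives an itinerary that $\alpha$ follows. By hypothesis there is $\nu>1$ such that $\norm{\alpha(t_k)}/\nu^k$ is unbounded.

Given $r\ge1$, let $n\ge1$ be least with $\norm{\alpha(t_n)}\ge r\nu^n$. For $1\le k<n$, the wall $W_k$ is connected and unbounded, and contains a point of norm less than $r\nu^k$. So it contains a point $x_k$ of norm exactly $r\nu^k$. Choose $x_0\in\zeta$ of norm $r$. Then $x_0,\dots,x_{n-1},\alpha(t_n)$ is a $\nu$--spiral. As $r$ is arbitrary, $\zeta\to_{C(\nu)}\alpha$.
\end{proof}

\subsection{Sub-exponential rays}

\begin{lem}\label{lem:recursion}
For every $\qq$ there is $\theta\in(0,1)$ such that the crossing times of any $\qq$--ray $\alpha$ following an itinerary satisfy
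\[
t_k\le\theta\,t_{k+2}+R_{k+2}\qquad\text{for all }k\ge1.
\]
\end{lem}

\begin{proof}
Put $L=q(t_{k+2}-t_k)+R_{k+2}\ge1$. Let $z$ be a point where a shortest path from $\go$ to $W_{k+2}$ meets $W_{k+1}$. Both $z$ and $\alpha(t_{k+1})$ lie in $W_{k+1}\cap N_L(W_k)\cap N_L(W_{k+2})$, so they are at most $KL$ apart by Lemma~\ref{lem:walls}. Hence $d(\go,\alpha(t_{k+2}))\le(K+2)L$, and
\[
t_{k+2}\le c\,(t_{k+2}-t_k+R_{k+2}),\qquad\text{where }c=q^2(K+2+Q).
\]
Take $\theta=1-1/c$.
\end{proof}

\begin{prop}\label{prop:subexp}
Let $\alpha$ be sub-exponential along an itinerary.
\begin{enumerate}
\item Every ray $\beta\preceq\alpha$ is sub-exponential along the same itinerary.
\item If $\beta$ is any ray following this itinerary, then $\alpha\to_C\beta$, where $C$ depends only on the quasi-geodesic constants of $\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose $\qq$ such that $\beta$ can be $\qq$--redirected to $\alpha$ at every radius, and let $\theta=\theta(\qq)$. Let $\gamma$ be a $\qq$--ray that eventually coincides with $\alpha$. It follows the itinerary, and for large $k$ its crossing times $u_k$ differ from those of $\alpha$ by a constant. So $\theta^nu_{k+2n}\to0$ as $n\to\infty$, and iterating Lemma~\ref{lem:recursion} gives
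\[
u_k\le S_k:=\sum_{j\ge0}\theta^jR_{k+2j+2}.
\]
Since $\alpha$ is sub-exponential, $R_k=O(\nu^k)$ for every $\nu>1$. Taking $\nu$ close enough to $1$ that $\theta\nu^2<1$, we see that $S_k$ is finite and satisfies the same bounds.

The number $S_k$ does not depend on $\gamma$. So we may choose $\gamma$ to agree with $\beta$ up to time $S_k$, and conclude that $\beta$ meets $W_k$ by that time.

(2) Now let $\alpha$ be a $\qq$--ray and $\theta=\theta(\qq)$. There are infinitely many $k$ with $t_k\le2R_k/(1-\theta)$. Otherwise Lemma~\ref{lem:recursion} would give $t_k\le\frac{1+\theta}{2}\,t_{k+2}$ for all large $k$, and $t_k$ would grow exponentially. For each of these $k$, choose $y\in\beta\cap W_k$. Then
\[
\norm{\alpha(t_k)}\le1+qt_k\le\frac{2q}{1-\theta}\norm{y},
\]
and Lemma~\ref{lem:product} gives a uniformly escaping path from $\alpha(t_k)$ to $y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
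Suppose first that $G$ is admissible, with $X$ as above. By Proposition~\ref{prop:spirals}(1), $\bfz=[\zeta]$ is the largest element of $P(X)$, and QR-Assumption~2 holds for it with central element $\zeta$.

Let $\bfa=[\alpha]\ne\bfz$. By Proposition~\ref{prop:spirals}(2), $\alpha$ is sub-exponential along some itinerary. By Proposition~\ref{prop:subexp}, every $\beta\preceq\alpha$ is sub-exponential along that itinerary and satisfies $\alpha\preceq\beta$. Thus $\bfa$ is minimal, and by Lemma~\ref{lem:geodesic} it contains a geodesic ray $\ua$. This ray follows the same itinerary. So Proposition~\ref{prop:subexp}(2), applied to a $\qq$--ray $\beta\preceq\alpha$, gives $\beta\to_{C(\qq)}\ua$. This proves QR-Assumptions~1 and~2.

Next we check that $P(X)\ne\{\bfz\}$. Edge groups are proper subgroups of the adjacent vertex groups, so some $g\in G$ acts hyperbolically on $T$. Join the points $\alpha(n)=g^n\go$, $n\ge0$, by geodesics. Since $\pi$ is Lipschitz, $\alpha$ is a ray. It follows the itinerary leading to the attracting end of $g$, with $t_k\le k$. As $\zeta$ misses $W_2$, Proposition~\ref{prop:subexp}(1) shows that $\zeta\not\preceq\alpha$.

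By Lemma~\ref{lem:transfer} and the invariance of the poset, these conclusions pass to every finitely generated group $G$ quasi-isometric to $X$. Such a group acts on $P(G)$ by order automorphisms, so it fixes the largest element, which we still write as $\bfz=[\zeta]$. If $\bfa\ne\bfz$, then $\zeta\not\preceq\ua$, so some $\calU(\bfa,r)$ misses $\bfz$. Hence $\{\bfz\}$ is a proper closed invariant subset of $\partial G$, and the action is not minimal. Finally, $\calU(\bfz,r)=\partial G$ for all $r$ by QR-Assumption~2, so $\partial G$ is not Hausdorff. \qed

\section{Application to 3-manifold groups}\label{sec:3mfd}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{Case 1: $M$ is a graph manifold.} Some finite cover of $M$ is a graph manifold whose pieces are products of a circle with an orientable surface of negative Euler characteristic \cite{KL98}. The fundamental group of this cover is admissible \cite{CK02}, and Theorem~\ref{thm:B} gives all the assertions.

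\emph{Case 2: $M$ is mixed.} Let $\mathbb P$ consist of the fundamental groups of the maximal connected unions of Seifert pieces, and of those boundary tori of hyperbolic pieces that are not adjacent to a Seifert piece. Then $G$ is hyperbolic relative to $\mathbb P$ \cite{Dah03,BW13}.

Each $P\in\mathbb P$ is the group of a graph manifold, of a single Seifert piece, or of a torus. Groups of the first kind satisfy the QR-Assumptions by Case~1. The others are virtually $F\times\Z$ with $F$ a nontrivial free group, so they satisfy the QR-Assumptions by Corollary~\ref{cor:product}. Theorem~\ref{thm:C} now shows that $\partial G$ is defined and maps continuously onto the Bowditch boundary of $(G,\mathbb P)$.
\end{proof}

\end{document}
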